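\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Clique immersions in graphs with fewer than $2\chi$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{weak immersion} of $K_k$ consists of $k$ vertices and edge-disjoint paths joining all pairs of them. A conjecture going back to Lescure and Meyniel predicts that every graph of chromatic number $k$ contains one. Fox, Pach, and Suk verified this for graphs with at most $(1.64-o(1))k$ vertices. We verify it, for every $k$, for all graphs with at most $2k-1$ vertices. With no restriction on the number of vertices, we also verify it for joins of graphs of chromatic number at most $(3/4-o(1))k$. The general case remains open, and we show that it cannot be deduced from the minimum degree, even asymptotically: there are $d$-regular graphs whose clique immersions all have order at most $(22/23+o(1))d$. This answers a question of Dvo\v{r}\'ak and Yepremyan.
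\end{abstract}

\section{Introduction}

A graph of chromatic number $k$ need not have $K_k$ as a subgraph, and several well known problems ask whether it must contain $K_k$ in some looser sense. Hadwiger proposed to look for a minor, and Haj\'os for a subdivision. Catlin \cite{Cat} showed that Haj\'os' conjecture fails for every $k\geq 7$. Here we study the relaxation of that conjecture in which the connecting paths may share vertices, but not edges.

Let $T$ be a set of $k$ vertices in a graph $G$. A \emph{weak immersion} of $K_k$ with \emph{branch set} $T$ is a family of $\binom k2$ pairwise edge-disjoint paths in $G$, one joining each pair of vertices of $T$. It is called \emph{strong} if no path has an interior vertex in $T$. In what follows, ``immersion'' means weak immersion, and graphs are finite and simple unless they are called multigraphs. The next conjecture was made by Lescure and Meyniel for strong immersions, and by Abu-Khzam and Langston in the form given here.

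\begin{conjecture}[\cite{LM,AL}]\label{conj}
If $\chi(G)=k$, then $G$ contains an immersion of $K_k$.
\end{conjecture}

The conjecture is known for $k\leq 7$ \cite{LM,DKMO}. For general graphs, the best bound is due to Gauthier, Le, and Wollan \cite{GLW}, who proved that chromatic number $3.54t+4$ forces an immersion of $K_t$. Dahlke \cite{Da} recently settled the conjecture for graphs with independence number two, and Deng and Wu \cite{DW} extended his theorem to strong immersions.

Fox, Pach, and Suk \cite{FPS} considered graphs whose number of vertices $n$ is comparable to $k$. They proved Conjecture~\ref{conj} for $n<1.4k-0.6$ and, if $k$ is large in terms of $\varepsilon$, for $n<(1.64-\varepsilon)k$. They applied this to Albertson's conjecture on crossing numbers. A computer-assisted proof of the latter has since been given by Sadhu \cite{Sa}, so we consider only immersions. Our main result covers all graphs whose chromatic number exceeds half the number of vertices.

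\begin{theorem}\label{main}
Let $G$ be a graph on $n$ vertices with $\chi(G)\geq k$.
\begin{itemize}
\item[(i)] If $n\leq 2k-1$, then $G$ contains an immersion of $K_k$.
\item[(ii)] If $2k\leq n\leq 3k-2$, then $G$ contains an immersion of $K_{3k-n-1}$.
\end{itemize}
\end{theorem}

The method of \cite{FPS} rests on Gallai's decomposition of critical graphs, which is available only for $n\leq 2k-2$. Part (i) covers this whole range, for every $k$, as well as the first value of $n$ at which the decomposition may fail to exist. A $k$-critical graph with independence number two has at most $2k-1$ vertices, so part (i) also extends Dahlke's theorem. We use that theorem in the proof, and do not reprove it.

The \emph{join} of disjoint graphs is obtained by adding all edges between different ones. For joins, we can dispense with the bound on the number of vertices.

\begin{theorem}\label{joins}
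Let $\varepsilon>0$, and let $k$ be sufficiently large in terms of $\varepsilon$. If $\chi(G)=k$ and $G$ is a join of graphs, each of chromatic number at most $(3/4-\varepsilon)k$, then $G$ contains an immersion of $K_k$.
\end{theorem}

The argument in \cite{FPS} gives this with $16/25$ in place of $3/4$. Theorem~\ref{joins} does not depend on \cite{Da} or \cite{DW}, and by itself it already yields the range $n\leq(1.75-o(1))k$.

We have not been able to settle Conjecture~\ref{conj}, and it remains open for $n\geq 2k$. The most natural approach to it is through the minimum degree. Minimum degree $7t+7$ forces an immersion of $K_t$ \cite{GLW}, whereas examples of Seymour (see \cite{DDF}) and of Collins and Heenehan \cite{CH} show that $t-1$ is not enough for $t\geq 8$. Dvo\v{r}\'ak and Yepremyan \cite{DY} asked whether $t$ is enough. By Lemma~\ref{kempe} below, a positive answer would imply Conjecture~\ref{conj}. Our last result shows that the answer is negative, by a linear margin.

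\begin{theorem}\label{degree}
For every positive integer $m$, there is a $(23m-1)$-regular graph on $48m$ vertices that contains no immersion of $K_{22m+1}$.
\end{theorem}

For example, there is a $45$-regular graph with no immersion of $K_{45}$.

\smallskip

\noindent\textbf{Organization.} In Section~\ref{sec2}, we prove Theorem~\ref{main} by an induction in which extra vertices may be borrowed to route the paths. The step that handles the case $n=2k-1$ is Lemma~\ref{key}, and its proof is deferred to Section~\ref{sec3}. Theorem~\ref{joins} is proved in Section~\ref{sec4}, and Theorem~\ref{degree} in Section~\ref{sec5}.

\section{Weak immersions}\label{sec2}

A graph is \emph{$k$-critical} if it has chromatic number $k$ and all its proper subgraphs are $(k-1)$-colorable. Every graph with $\chi(G)\geq k$ has a $k$-critical subgraph, and a $k$-critical graph has minimum degree at least $k-1$. We write $\alpha(G)$ for the independence number of $G$. We need three known results.

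\begin{lemma}[Gallai \cite{Ga}]\label{gallai}
Every $k$-critical graph with at most $2k-2$ vertices is the join of graphs $G_1,\ldots,G_p$ with $p\geq 2$, where $G_i$ is $k_i$-critical and has $n_i\geq 2k_i-1$ vertices, and $k_1+\cdots+k_p=k$.
\end{lemma}

\begin{lemma}[Dahlke \cite{Da}; see also {\cite[Theorem 1.2]{DW}}]\label{dahlke}
Every graph $G$ with $\alpha(G)\leq 2$ contains an immersion of $K_{\chi(G)}$.
\end{lemma}

The third is a standard application of Kempe chains; see \cite{AL} and \cite[Lemma 2.12]{CM}.

\begin{lemma}\label{kempe}
A $k$-critical graph with a vertex of degree $k-1$ contains an immersion of $K_k$.
\end{lemma}

\begin{proof}
Let $v$ be such a vertex, and color $G-v$ with $k-1$ colors. The coloring does not extend to $v$, so $v$ has exactly one neighbor $x_i$ of each color $i$. For $i\neq j$, the vertices $x_i$ and $x_j$ are joined by a path using only the colors $i$ and $j$. Indeed, otherwise we could swap these two colors on the two-colored component containing $x_i$, and give $v$ the color $i$. These paths are edge-disjoint, and together with the edges at $v$ they form the immersion.
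\end{proof}

Fox, Pach, and Suk route the paths belonging to one factor of a join through the branch vertices of the other factors. We isolate this idea as follows. Add to a graph $G$ a set of $h$ new vertices, called \emph{helpers}, each adjacent to all vertices of $G$ and to no other helper. An \emph{$h$-assisted immersion} of $K_k$ in $G$ is an immersion in the enlarged graph whose branch set $T$ lies in $V(G)$, and which uses no edge between a helper and $T$. Thus, a $0$-assisted immersion is an ordinary one. The existence of an $h$-assisted immersion is preserved if we increase $h$ or pass to a supergraph of $G$.

We will also have to keep track of edges that an immersion does not use. Call an ordinary immersion in $G$, with branch set $T$, \emph{$q$-loose} if there are a partition $V(G)\setminus T=W_1\cup\cdots\cup W_p$ (empty parts are allowed) and $q$-element sets $Q_1,\ldots,Q_p\subseteq T$ with the following property. For each $i$, every vertex of $W_i$ is joined to every vertex of
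\[Q_i\cup\bigcup_{j\neq i}W_j\]
by an edge of $G$ that the immersion does not use.

\begin{lemma}\label{glue}
Let $G$ be the join of $G_1,\ldots,G_p$, let $k=k_1+\cdots+k_p$, and let $q\geq 0$. Suppose that each $G_i$ has an $h_i$-assisted immersion of $K_{k_i}$, where $h_i\leq k-k_i-q$. Then $G$ has a $q$-loose immersion of $K_k$.
\end{lemma}

\begin{proof}
Let $T_i$ be the branch set of the immersion in $G_i$. Put $W_i=V(G_i)\setminus T_i$ and $T=\bigcup_i T_i$. The set $T\setminus T_i$ has $k-k_i$ vertices, all adjacent to every vertex of $G_i$. Let $h_i$ of them play the role of the helpers of $G_i$, and let $Q_i$ consist of $q$ others. The paths belonging to $G_i$ now use only edges of $G_i$ and edges between $W_i$ and $T\setminus(T_i\cup Q_i)$. These edge sets are disjoint for different $i$. Joining $T_i$ to $T_j$ by single edges, for all $i\neq j$, we obtain an immersion of $K_k$. It uses no edge between $W_i$ and $Q_i$, and none between $W_i$ and $W_j$.
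\end{proof}

Next, we add one branch vertex after deleting an independent set. Arguments of this kind were used by Vergara \cite{Ve} for independent pairs and by Bustamante \cite{Bu} for larger sets. There, the vertices of the set need many common neighbors. We show that a single helper removes this requirement, whatever the size of the set.

\begin{lemma}\label{layer}
Let $G$ be $k$-critical with $k\geq 2$, and let $C$ be a maximal independent set in $G$. If $G-C$ has an $h$-assisted immersion of $K_{k-1}$, then $G$ has an $(h+1)$-assisted immersion of $K_k$.
\end{lemma}

\begin{proof}
Let $T$ be the branch set of the given immersion, let $W=V(G)\setminus(C\cup T)$, and let $u$ be the new helper. Choose $z\in C$ with as many neighbors in $T$ as possible, and let $M$ be the set of its non-neighbors in $T$. Every vertex of $C$ has degree at least $k-1=|T|$. It has no neighbor in $C$ and at most $|T|-|M|$ neighbors in $T$. Hence, every vertex of $C$ has at least $|M|$ neighbors in $W$.

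As $C$ is maximal, each $x\in M$ has a neighbor $c(x)\in C$, and $c(x)\neq z$. We can greedily choose distinct vertices $w(x)\in W$, for $x\in M$, such that $w(x)$ is adjacent to $c(x)$. Let $P$ be the set of these vertices, and let $P'$ be any set of $|M|$ neighbors of $z$ in $W$. Fix a bijection $\pi:P\setminus P'\to P'\setminus P$. Connect $x\in M$ to $z$ by the path
\[x,\;c(x),\;w(x),\;z\]
if $w(x)\in P'$, and by the path
\[x,\;c(x),\;w(x),\;u,\;\pi(w(x)),\;z\]
otherwise. Connect the vertices of $T\setminus M$ to $z$ by single edges.

No vertex of $T\cup W$ lies on two of the new paths, and every edge of these paths has an endpoint in $T\cup W$. So the new paths are edge-disjoint. Each of their edges meets $C\cup\{u\}$, and therefore does not belong to the old immersion. Finally, no edge between a helper and $T\cup\{z\}$ has been used.
\end{proof}

When $n=2k-1$, no helper is available. In that case we rely on the following lemma, which is proved in the next section.

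\begin{lemma}\label{key}
Let $G$ be a graph with $2k-1$ vertices and minimum degree at least $k$. Let $q\geq 1$, and let $S$ be a set of $q+2$ vertices such that every other vertex has a neighbor in $S$. If $G-S$ has a $q$-loose immersion of $K_{k-1}$, then $G$ contains an immersion of $K_k$.
\end{lemma}

Theorem~\ref{main}(i) is the case $h=0$ of the next statement. Its proof deletes independent sets of size at least three until the independence number drops to two. A similar descent was used in \cite{Sa} to count the edges of critical graphs.

\begin{proposition}\label{assist}
Let $k\geq 1$ and $h\geq 0$. Every graph $G$ with $\chi(G)\geq k$ and at most $2k-1+h$ vertices has an $h$-assisted immersion of $K_k$.
\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Let $k\geq2$. We first draw a consequence from the induction hypothesis.

\begin{claim}\label{loose}
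Let $\ell\leq k$ and $q\geq 1$. Every $\ell$-critical graph with $2\ell-1-q$ vertices has a $q$-loose immersion of $K_\ell$.
\end{claim}

\begin{proof}
Write the graph as a join of $G_1,\ldots,G_p$, as in Lemma~\ref{gallai}, and set $h_i=n_i-2k_i+1\geq 0$. Since $k_i<\ell\leq k$, the induction hypothesis gives an $h_i$-assisted immersion of $K_{k_i}$ in $G_i$. The other factors have at least $\ell-k_i$ vertices in total, so
\[h_i\leq (2\ell-1-q)-(\ell-k_i)-2k_i+1=\ell-k_i-q.\]
Now apply Lemma~\ref{glue}.
\end{proof}

Passing to a subgraph, we may assume that $G$ is $k$-critical. Let $n$ be its number of vertices. If $\alpha(G)\leq 2$, we are done by Lemma~\ref{dahlke}. Otherwise, fix a maximal independent set $C$ with $|C|\geq 3$, and note that $\chi(G-C)\geq k-1$. We distinguish three cases.

\medskip

\noindent\textbf{Case 1:} $h\geq 1$. The graph $G-C$ has at most $n-3\leq 2(k-1)-1+(h-1)$ vertices. By induction, it has an $(h-1)$-assisted immersion of $K_{k-1}$, and Lemma~\ref{layer} finishes this case.

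\medskip

\noindent\textbf{Case 2:} $h=0$ and $n\leq 2k-2$. Apply Claim~\ref{loose} with $\ell=k$ and $q=2k-1-n$.

\medskip

\noindent\textbf{Case 3:} $h=0$ and $n=2k-1$. By Lemma~\ref{kempe}, we may assume that $G$ has minimum degree at least $k$. Let $G'$ be a $(k-1)$-critical subgraph of $G-C$, and put
\[S=V(G)\setminus V(G')\qquad\mbox{and}\qquad q=|S|-2.\]
Since $C\subseteq S$, we have $q\geq 1$, and every vertex outside $S$ has a neighbor in $S$. The graph $G'$ has $2(k-1)-1-q$ vertices, so by Claim~\ref{loose} it has a $q$-loose immersion of $K_{k-1}$. As $G'$ is a spanning subgraph of $G-S$, this immersion is also $q$-loose in $G-S$. By Lemma~\ref{key}, $G$ contains an immersion of $K_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $j=n-2k+1$, so that $k-j=3k-n-1\geq 1$. Delete independent triples one at a time, until either $j$ triples have been deleted or none is left. The remaining graph has chromatic number at least $k-j$. In the first case, it has $n-3j=2(k-j)-1$ vertices, and part (i) applies. In the second case, Lemma~\ref{dahlke} applies.
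\end{proof}

\section{Proof of Lemma \ref{key}}\label{sec3}

We show that some vertex of $S$ can be added to the branch set. If every candidate fails, then the unused edges have two disjoint small cuts, and we will see that there are not enough vertices for both.

\begin{proof}[Proof of Lemma~\ref{key}]
Let $T$ be the branch set of the given immersion, so $|T|=k-1$. Let $W=V(G)\setminus(S\cup T)$, and let $W_i$ and $Q_i$ be as in the definition of a $q$-loose immersion. Form a graph $F$ from all edges of $G$ not used by the immersion, together with a new vertex $\tau$ joined to each vertex of $T$. In particular, $F$ contains every edge of $G$ incident with $S$. For $Y\subseteq V(G)$, let $g(Y)$ be the number of edges of $F$ with exactly one endpoint in $Y$.

Suppose that for some $z\in S$, there are $k-1$ edge-disjoint paths from $z$ to $\tau$ in $F$. They use all $k-1$ edges at $\tau$. Removing these edges, we get edge-disjoint paths from $z$ to all vertices of $T$, and hence an immersion of $K_k$ in $G$.

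Assume, for contradiction, that there is no such $z$. Call $Y\subseteq V(G)$ \emph{bad} if $Y$ meets $S$ and $g(Y)\leq k-2$. By Menger's theorem, every vertex of $S$ lies in a bad set.

\begin{claim}\label{two}
There are two disjoint bad sets.
\end{claim}

\begin{proof}
No bad set $Y$ contains all of $S$. Otherwise, each vertex of $T\cap Y$ would contribute its edge to $\tau$, and each vertex of $T\setminus Y$ an edge to $S$, giving $g(Y)\geq k-1$.

Choose a bad set $Y$ with $|Y\cap S|$ as large as possible, and a bad set $Y'$ containing a vertex of $S\setminus Y$. Then $Y'\setminus Y$ meets $S$, and by the choice of $Y$, so does $Y\setminus Y'$. The cut function of any graph satisfies
\[g(Y\setminus Y')+g(Y'\setminus Y)\leq g(Y)+g(Y').\]
Hence, $Y\setminus Y'$ or $Y'\setminus Y$ is bad. The former is disjoint from $Y'$, and the latter from $Y$.
\end{proof}

\begin{claim}\label{small}
Every bad set $Y$ with $|Y|\leq k$ contains a vertex of $W$ all of whose neighbors in $F$ lie in $Y$.
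\end{claim}

\begin{proof}
Suppose not. Then each vertex of $Y\cap W$ sends an edge of $F$ out of $Y$. So does each vertex of $Y\cap T$, namely its edge to $\tau$. Each vertex of $Y\cap S$ has degree at least $k$ in $F$, so it sends at least $k+1-|Y|\geq 1$ edges out of $Y$. As there is at least one such vertex,
\[g(Y)\geq (|Y|-1)+(k+1-|Y|)=k,\]
a contradiction.
\end{proof}

Let $Y_1$ and $Y_2$ be disjoint bad sets with $|Y_1|\leq|Y_2|$. Since $G$ has $2k-1$ vertices, we have $|Y_1|\leq k-1$. Take a vertex $w\in Y_1\cap W$ as in Claim~\ref{small}, say $w\in W_i$. By looseness, $w$ is adjacent in $F$ to all vertices of $Q_i$ and of $W\setminus W_i$. Therefore,
\[Q_i\subseteq Y_1\qquad\mbox{and}\qquad Y_2\cap W\subseteq W_i.\]
It follows that each vertex of $Y_2\cap W$ sends at least $q\geq 1$ edges of $F$ out of $Y_2$, namely its edges to $Q_i$. Applying Claim~\ref{small} to $Y_2$, we conclude that $|Y_2|\geq k+1$.

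Set $a=|Y_2\cap T|$ and $b=|Y_2\cap W|$. As $Y_1$ meets $S$, we have $|Y_2\cap S|\leq q+1$, and so $a+b\geq k-q$. On the other hand, $Y_2$ misses $Q_i$, so $a\leq k-1-q$. Thus, $b\geq 1$. Counting the edges from $Y_2\cap T$ to $\tau$ and from $Y_2\cap W$ to $Q_i$, we obtain
\[g(Y_2)\geq a+qb\geq a+b+q-1\geq k-1.\]
This contradicts the fact that $Y_2$ is bad, and completes the proof.
\end{proof}

This argument does not reach $n=2k$. After an independent triple is deleted from a $k$-critical graph on $2k$ vertices, the remainder may be critical with connected complement. We then have no control over the edges that its immersion leaves unused.

\section{Joins}\label{sec4}

In this section, we prove Theorem~\ref{joins} by bounding the number of helpers independently of the number of vertices. We first treat critical graphs with a vertex of small degree.

\begin{lemma}\label{lowdeg}
Let $h\geq 0$. A $k$-critical graph $G$ with a vertex $v$ of degree at most $k-1+h$ has an $h$-assisted immersion of $K_k$.
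\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. By Lemma~\ref{kempe}, we may assume that $v$ has degree at least $k$, so $h\geq 1$. In a $(k-1)$-coloring of $G-v$, some color class contains two neighbors of $v$. Extend this class to a maximal independent set $C$ of $G$. Then $v\notin C$, the graph $G-C-v$ is $(k-2)$-colorable, and $\chi(G-C)\geq k-1$. Hence, $G-C$ has a $(k-1)$-critical subgraph containing $v$, in which the degree of $v$ is at most $(k-2)+(h-1)$. By induction, $G-C$ has an $(h-1)$-assisted immersion of $K_{k-1}$. Now apply Lemma~\ref{layer}.
\end{proof}

When all degrees are large, we use the random injections and the auxiliary multigraph of \cite{FPS}, with a different choice of branch set. Two classical results are needed.

\begin{lemma}\label{tools}
(i) (Vizing \cite{Vi}, Gupta \cite{Gu}) A loopless multigraph with maximum degree $\Delta$ and maximum multiplicity $\mu$ has a proper edge-coloring with $\Delta+\mu$ colors.

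(ii) (McDiarmid \cite{Mc}) Let $X$ be a function of $k$ independent random variables, such that changing one of them changes $X$ by at most $2$. Then $\mathbb{P}(X\geq\mathbb{E}X+\lambda)\leq e^{-\lambda^2/(2k)}$ for all $\lambda>0$.
\end{lemma}

\begin{lemma}\label{third}
There is an absolute constant $c$ such that every graph $G$ with $\chi(G)\geq k$ has an $h$-assisted immersion of $K_k$ with $h\leq k/3+ck^{2/3}$.
\end{lemma}

\begin{proof}
Repeated application of Lemma~\ref{layer} shows that $k-1$ helpers always suffice, so we may assume that $k$ is large. We may also assume that $G$ is $k$-critical and, by Lemma~\ref{lowdeg}, that its minimum degree is at least $k-1+s$, where $s=\lceil k/3\rceil$.

Let $T$ be a set of $k$ vertices spanning as many edges as possible. For $x\in T$, let $d_x$ be the number of non-neighbors of $x$ in $T\setminus\{x\}$, and put $D=\max_{x\in T}d_x$. Every vertex $w\notin T$ has at most $k-D$ neighbors in $T$. Indeed, otherwise replacing a vertex $x$ with $d_x=D$ by $w$ would increase the number of edges spanned.

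Each $x\in T$ has at least $d_x+s$ neighbors outside $T$. Fix a set $A_x$ of exactly $d_x+s$ of them. Independently for each $x$, let $f_x$ be a uniformly random injection from the set of non-neighbors of $x$ in $T\setminus\{x\}$ to $A_x$. Define a multigraph $H$ on $\bigcup_x A_x$, a set of at most $2k^2$ vertices, by adding an edge between $f_x(y)$ and $f_y(x)$ for each nonadjacent pair $\{x,y\}\subseteq T$ with $f_x(y)\neq f_y(x)$.

A proper edge-coloring of $H$ with $h$ colors gives an $h$-assisted immersion with branch set $T$. To see this, identify the colors with the helpers. Join adjacent vertices of $T$ by single edges. Join a nonadjacent pair by the path $x,f_x(y),y$ if $f_x(y)=f_y(x)$, and by the path $x,f_x(y),u,f_y(x),y$ otherwise, where $u$ is the color of the corresponding edge of $H$. These paths are edge-disjoint, because each $f_x$ is injective and the coloring is proper.

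The degree of $w$ in $H$ is at most the number $X_w$ of vertices $x$ for which $w$ lies in the image of $f_x$. Since $d_x/(d_x+s)\leq D/(D+s)$, we have
\[\mathbb{E}X_w\leq\frac{(k-D)D}{D+k/3}\leq\frac k3,\]
where the last inequality is equivalent to $(D-k/3)^2\geq 0$. The multiplicity of $ww'$ in $H$ is the number $X_{w,w'}$ of ordered pairs $(x,y)$ with $f_x(y)=w$ and $f_y(x)=w'$. Thus, $\mathbb{E}X_{w,w'}\leq k^2/s^2\leq 9$.

Changing a single $f_x$ changes each of these $O(k^4)$ random variables by at most $2$. By Lemma~\ref{tools}(ii) and the union bound, with positive probability none of them exceeds its expectation by more than $k^{2/3}$. In that event, Lemma~\ref{tools}(i) gives a proper edge-coloring of $H$ with at most $k/3+2k^{2/3}+9$ colors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{joins}]
Let $G_1,\ldots,G_p$ be the factors and let $k_i=\chi(G_i)$, so that $\sum_i k_i=k$. By Lemma~\ref{third}, $G_i$ has an $h_i$-assisted immersion of $K_{k_i}$ with
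\[h_i+k_i\leq \tfrac43k_i+ck^{2/3}\leq\left(1-\tfrac43\varepsilon\right)k+ck^{2/3}\leq k,\]
provided that $k$ is large. Apply Lemma~\ref{glue} with $q=0$.
\end{proof}

In Lemma~\ref{gallai}, a graph on $n$ vertices has $k_i-1\leq n_i-k_i\leq n-k$ for every $i$. This is why Theorem~\ref{joins} alone gives the range $n\leq(1.75-o(1))k$.

\section{Minimum degree}\label{sec5}

In this section, we prove Theorem~\ref{degree}. Like the examples of Collins and Heenehan \cite{CH}, on which it is modeled, our graph is assembled from nearly complete pieces linked by few edges. The new point is that the obstruction is a cut, and so it survives when all parts are enlarged proportionally. We use only the following observation: if a set of vertices contains exactly $u$ branch vertices of an immersion of $K_t$, then at least $u(t-u)$ edges leave it.

\begin{proof}[Proof of Theorem~\ref{degree}]
Take disjoint sets $A_1,\ldots,A_6$ of size $m$ and $B_1,\ldots,B_6$ of size $3m$. Put $A=\bigcup_i A_i$, $B=\bigcup_i B_i$, and $Y=A\cup B$. Join every two vertices of $Y$, except that $A_i$ sends no edge to $B_i$, for each $i$. Take a second copy $Y'=A'\cup B'$ of this graph, and add a $2m$-regular bipartite graph between $A$ and $A'$. The resulting graph has $48m$ vertices. A vertex of $B$ has degree $(18m-1)+5m$, and a vertex of $A$ has degree $(6m-1)+15m+2m$. So the graph is $(23m-1)$-regular.

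Suppose that it contains an immersion of $K_t$, where $t=22m+1$, with branch set $T$. By the symmetry between the two copies, we may assume that $z:=|T\cap Y'|\leq t/2$. Exactly $12m^2$ edges leave $Y'$. Hence, $11mz\leq z(t-z)\leq 12m^2$, and in particular $z\leq 2m$.

Let $x=|T\cap A|$, and consider the set $Z=Y'\cup(T\cap A)$. It contains $u=x+z\leq 8m$ branch vertices. The other $t-u$ branch vertices lie in $B$, which has size $18m$, so $u>4m$. The edges leaving $Z$ run from $T\cap A$ to $B$, from $T\cap A$ to $A\setminus T$, or from $A'$ to $A\setminus T$. Their number is
\[15mx+x(6m-x)+2m(6m-x)=12m^2+19mx-x^2\leq 12m^2+19mu-u^2,\]
where the inequality holds because $x\leq u\leq 8m$. This number must be at least $u(t-u)>22mu-u^2$. Therefore $3mu<12m^2$, contradicting $u>4m$.
\end{proof}

These graphs have chromatic number $18m$ and contain the clique $B$ of that size, so they are consistent with Conjecture~\ref{conj}. They show that a proof of the conjecture, even of its asymptotic form, must use more about critical graphs than their minimum degree.

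\begin{thebibliography}{99}

\bibitem{AL} F. N. Abu-Khzam and M. A. Langston, Graph coloring and the immersion order, in: \emph{Computing and Combinatorics}, Lecture Notes in Comput. Sci. 2697, Springer, 2003, 394--403.

\bibitem{Bu} S. Bustamante, Totally odd clique immersions in graphs with bounded independence number, arXiv:2611.28470, 2026.

\bibitem{CM} S. Cao and S. S. Mehat, Albertson's conjecture for chromatic numbers at most 29, arXiv:2609.04771, 2026.

\bibitem{Cat} P. A. Catlin, Haj\'os' graph-coloring conjecture: variations and counterexamples, \emph{J. Combin. Theory Ser. B} \textbf{26} (1979), 268--274.

\bibitem{CH} K. L. Collins and M. E. Heenehan, Constructing graphs with no immersion of large complete graphs, \emph{J. Graph Theory} \textbf{77} (2014), 1--18.

\bibitem{Da} J. C. Dahlke, The Abu-Khzam--Langston conjecture for graphs with $\alpha(G)=2$, arXiv:2605.28159, 2026.

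\bibitem{DW} Z. Deng and C. Wu, Strong complete immersions in graphs with independence number two, arXiv:2611.00956, 2026.

\bibitem{DDF} M. DeVos, Z. Dvo\v{r}\'ak, J. Fox, J. McDonald, B. Mohar, and D. Scheide, A minimum degree condition forcing complete graph immersion, \emph{Combinatorica} \textbf{34} (2014), 279--298.

\bibitem{DKMO} M. DeVos, K. Kawarabayashi, B. Mohar, and H. Okamura, Immersing small complete graphs, \emph{Ars Math. Contemp.} \textbf{3} (2010), 139--146.

\bibitem{DY} Z. Dvo\v{r}\'ak and L. Yepremyan, Complete graph immersions and minimum degree, \emph{J. Graph Theory} \textbf{88} (2018), 211--221.

\bibitem{FPS} J. Fox, J. Pach, and A. Suk, Immersions and Albertson's conjecture, arXiv:2510.05893, 2025.

\bibitem{Ga} T. Gallai, Kritische Graphen II, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} \textbf{8} (1963), 373--395.

\bibitem{GLW} G. Gauthier, T.-N. Le, and P. Wollan, Forcing clique immersions through chromatic number, \emph{European J. Combin.} \textbf{81} (2019), 98--118.

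\bibitem{Gu} R. P. Gupta, The chromatic index and the degree of a graph, \emph{Notices Amer. Math. Soc.} \textbf{13} (1966), 719.

\bibitem{LM} F. Lescure and H. Meyniel, On a problem upon configurations contained in graphs with given chromatic number, \emph{Ann. Discrete Math.} \textbf{41} (1989), 325--331.

\bibitem{Mc} C. McDiarmid, On the method of bounded differences, in: \emph{Surveys in Combinatorics}, London Math. Soc. Lecture Note Ser. 141, Cambridge Univ. Press, 1989, 148--188.

\bibitem{Sa} A. Sadhu, A proof of Albertson's conjecture, arXiv:2609.01682, 2026.

\bibitem{Ve} S. Vergara, Complete graph immersions in dense graphs, \emph{Discrete Math.} \textbf{340} (2017), 1019--1027.

\bibitem{Vi} V. G. Vizing, On an estimate of the chromatic class of a $p$-graph, \emph{Diskret. Analiz} \textbf{3} (1964), 25--30.

\end{thebibliography}

\end{document}
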